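\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{prob}{Problem}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\WW}{\mathcal W}
\newcommand{\BB}{\mathfrak B}
\newcommand{\EV}{\mathbf V}
\DeclareMathOperator{\spn}{span}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal Non-Linear Models from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Union of subspaces, Sampling, Sparsity, Best approximation}

\begin{abstract}
Aldroubi, Cabrelli and Molter proved that if a family of subspaces of a Hilbert space contains a best fitting subspace for every finite data set, then it also provides a best fitting union of $l$ subspaces. They also described all the optimal unions. We obtain their whole theorem as the equality case of one inequality, with no auxiliary lemma and no separate argument for the converse. The starting point is an identity that is classical in clustering. The same proof decides when an optimal union exists for an arbitrary family of subspaces.
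\end{abstract}

\maketitle

\section{Introduction}

In the sampling theory of Lu and Do \cite{LD08}, a class of signals is modeled by a union of subspaces of a Hilbert space $\HH$. Such unions also appear in sparse representation and in subspace segmentation (see e.g., \cite{VMS05}). When the model has to be learned from observations $\F=\{f_1,\dots,f_m\}\subset\HH$, one looks for members $V_1,\dots,V_l$ of a prescribed family $\CC$ of closed subspaces for which
\begin{equation}\label{error}
e(\F,\EV)=\sum_{f\in\F}\min_{1\le j\le l}d^2(f,V_j),\qquad \EV=(V_1,\dots,V_l),
\end{equation}
is as small as possible.

The main theorem of Aldroubi, Cabrelli and Molter \cite[Theorem 2.2]{ACM08} says that if this problem is always solvable for $l=1$, then it is always solvable for larger $l$. It also identifies the solutions in terms of partitions of the data. Their proof passes from a sequence of subspaces to a nearest-subspace partition, and from there to a new sequence of subspaces, and compares the errors. This is done three times: in a preliminary lemma, in the proof of existence, and in the converse. Aldroubi and Tessera \cite{AT11} later quoted the existence statement and characterized the families $\CC$ that satisfy its hypothesis.

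A related problem is $k$-means clustering, where it has long been known that a sum of minima such as \eqref{error} is a minimum over partitions (see \cite{Boc08} for the history of the method, and \cite{BM00} for its version with planes). Exchanging this minimum with the minimum over models is also standard. Van Dessel and Glineur \cite[Section 1]{VG25} use the exchange to express the optimal value of a sum of minima of convex functions. Ding, Chen, Wang and Yin \cite[Section 1]{DCWY24} state, as an easy observation, how the minimizers of a sum of minima correspond to those of the joint problem in partitions and models. Together with \cite{ACM08}, these are the closest arguments to ours that we know.

In this paper we bound $e(\F,\EV)$ from below by a number that does not depend on $\EV$, and we read all three parts of the theorem off the equality case. One model is never compared with another, and the sets of nearest-subspace partitions are not needed.

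\subsection{Organization and Contribution}
Our contribution is a complete proof, a few lines long, that uses only the definitions. The gain is in economy, and we claim no new principle. The proof is considerably shorter than that of \cite{ACM08}, which is the only written proof of the full theorem known to us. Relative to the exchange of minima used in clustering the gain is small, and our proof may be regarded as a streamlined form of that argument.

In Section \ref{general} we state and prove the theorem. That section is self-contained, and the later ones only draw consequences. In Section \ref{cases} we specialize to shift-invariant spaces and to subspaces of $\R^N$. In Section \ref{nomap} we drop the hypothesis on $\CC$ and determine how much of it is needed.

\section{The General Hilbert Space Case}\label{general}

We begin with the setting of \cite{ACM08}. Let $\CC$ be a family of closed subspaces of a Hilbert space $\HH$, with $\{0\}\in\CC$. For a finite set $A\subset\HH$ and $V\in\CC$, put
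\[
E(A,V)=\sum_{f\in A}d^2(f,V),\qquad \EE(A)=\inf_{V\in\CC}E(A,V).
\]
A subspace $V\in\CC$ is \emph{optimal} for $A$ if $E(A,V)=\EE(A)$. In particular, all members of $\CC$ are optimal for the empty set. The family $\CC$ has the \emph{Minimal Approximation Property} (MAP) if every finite set has an optimal subspace.

Fix $l\ge1$ and a finite set $\F\subset\HH$. The elements $\EV=(V_1,\dots,V_l)$ of $\BB=\CC^l$ are called \emph{bundles}.

\begin{prob}\label{problem}
Determine $\inf\{e(\F,\EV):\EV\in\BB\}$, and find the bundles that attain it. These bundles are called solutions.
\end{prob}

A \emph{partition} is a sequence $P=(\F_1,\dots,\F_l)$ of pairwise disjoint, possibly empty, sets with union $\F$. The partitions form a finite non-empty set $\Pi_l$. We write
\[
\Gamma(P,\EV)=\sum_{i=1}^lE(\F_i,V_i),\qquad
\WW(P)=\{\EV\in\BB:\ V_i\text{ is optimal for }\F_i\text{ for all }i\}.
\]
Among the pairs $(P,\EV)$ with $P\in\Pi_l$ and $\EV\in\WW(P)$, those at which $\Gamma$ is smallest are called \emph{$\Gamma$-minimal}. Finally, we set
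\[
\mu=\min_{P\in\Pi_l}\sum_{i=1}^l\EE(\F_i).
\]

We can now state the theorem. The assumption $l\le\#\F$ made in \cite{ACM08} is not needed.

\begin{theorem}[Aldroubi, Cabrelli and Molter]\label{main}
Assume that $\CC$ has the MAP. Then
\begin{enumerate}
\item Problem \ref{problem} has a solution, and the minimum error is $\mu$.
\item Whenever $(P_0,\EV_0)$ is $\Gamma$-minimal, every bundle in $\WW(P_0)$ is a solution.
\item For every solution $\EV_0$ there is a partition $P_0$ such that $\EV_0\in\WW(P_0)$ and $(P_0,\EV_0)$ is $\Gamma$-minimal.
\end{enumerate}
\end{theorem}

Solvability for $l=1$ and all $\F$ is the MAP itself. Thus the MAP is equivalent to the solvability of Problem \ref{problem} for all $l$ and all $\F$.

\begin{proof}
A partition $P$ is a free choice of an index $j(f)$ for each $f\in\F$, and $\sum_iE(\F_i,V_i)=\sum_fd^2(f,V_{j(f)})$. Minimizing over each index separately, we get for every bundle $\EV$
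\begin{equation}\label{key}
e(\F,\EV)=\min_{P\in\Pi_l}\sum_{i=1}^lE(\F_i,V_i)\ \ge\ \min_{P\in\Pi_l}\sum_{i=1}^l\EE(\F_i)=\mu.
\end{equation}
The inequality holds term by term. So $e(\F,\EV)=\mu$ if and only if some $P$ makes both sums equal to $\mu$, that is, if and only if some $P$ satisfies
\begin{equation}\label{equality}
\EV\in\WW(P)\qquad\text{and}\qquad\sum_{i=1}^l\EE(\F_i)=\mu.
\end{equation}

By the MAP each $\WW(P)$ is non-empty, and on it $\Gamma(P,\cdot)$ equals $\sum_i\EE(\F_i)$. Hence pairs satisfying \eqref{equality} exist, and they are exactly the $\Gamma$-minimal pairs. Therefore the lower bound $\mu$ is attained, and it is attained exactly on the union of the sets $\WW(P)$ over the partitions $P$ that occur in $\Gamma$-minimal pairs. With \eqref{equality}, this is (1), (2) and (3).
\end{proof}

\begin{remark}
The preliminary lemma \cite[Lemma 2.1]{ACM08} asserts that $e(\F,\EV_0)=\Gamma(P_0,\EV_0)$ for a $\Gamma$-minimal pair. It is now a by-product, since both sides equal $\mu$.

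Note also that the proof needs finitely many partitions, but not finitely many pairs. In the arXiv version of \cite{ACM08}, the existence of a $\Gamma$-minimal pair is deduced from the finiteness of the set of pairs. That set can be infinite. For example, if $l=1$, $\F$ is an orthonormal basis of $\R^2$ and $\CC$ consists of $\{0\}$ and the lines through the origin, then every line is optimal. The slip is harmless, because $\Gamma(P,\cdot)$ is constant on $\WW(P)$.
\end{remark}

\section{The Shift-Invariant and Finite Dimensional Cases}\label{cases}

In this section we recover the two applications in \cite[Theorems 3.3 and 4.2]{ACM08}. As in that paper, the MAP for each family is a known result. Neither result was used in Section \ref{general}.

\subsection{Bundles of Shift-Invariant Spaces}
Let $\HH=L^2(\R^d)$, and let $\CC$ consist of the closed subspaces generated by the integer translates of at most $n$ functions. For a finite set $A\subset\HH$, let $\lambda_1^A(\omega)\ge\lambda_2^A(\omega)\ge\cdots$ be the eigenvalues of the Gramian
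\[
\Big[\sum_{k\in\Z^d}\widehat f(\omega+k)\overline{\widehat g(\omega+k)}\Big]_{f,g\in A}.
\]
It is proved in \cite{ACHM07} that $\CC$ has the MAP and that $\EE(A)=\sum_{j>n}\int_{[0,1]^d}\lambda_j^A(\omega)\,d\omega$. By Theorem \ref{main} an optimal bundle exists, and its error is
\[
\min_{P\in\Pi_l}\ \sum_{i=1}^l\sum_{j>n}\int_{[0,1]^d}\lambda_j^{\F_i}(\omega)\,d\omega.
\]

\subsection{Bundles of Subspaces of $\R^N$}
Let $\HH=\R^N$, and let $\CC$ consist of the subspaces of dimension at most $n$. Let $\lambda_1^A\ge\lambda_2^A\ge\cdots$ be the eigenvalues of $[\langle f,g\rangle]_{f,g\in A}$. By the theorem of Schmidt and Eckart--Young \cite{EY36}, $\CC$ has the MAP and $\EE(A)=\sum_{j>n}\lambda_j^A$. Again an optimal bundle exists, and its error is
\[
\min_{P\in\Pi_l}\ \sum_{i=1}^l\sum_{j>n}\lambda_j^{\F_i}.
\]

\section{Families without the Minimal Approximation Property}\label{nomap}

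The MAP entered only in the last paragraph of the proof of Theorem \ref{main}. The first paragraph therefore gives a criterion that is valid for every family $\CC$.

\begin{theorem}\label{criterion}
Let $\F$ have $m$ elements, and do not assume the MAP. Then
\begin{enumerate}
\item The infimum in Problem \ref{problem} is $\mu$. It is attained if and only if there is a partition with $\sum_i\EE(\F_i)=\mu$ in which every $\F_i$ has an optimal subspace.
\item If $l\le m$ and every subset of $\F$ with at most $m-l+1$ elements has an optimal subspace, then Problem \ref{problem} has a solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a partition with $\sum_i\EE(\F_i)=\mu$. Given $\delta>0$, choose $V_i\in\CC$ with $E(\F_i,V_i)<\EE(\F_i)+\delta$. By \eqref{key} we have $\mu\le e(\F,\EV)<\mu+l\delta$. So the infimum is $\mu$, and (1) follows from \eqref{equality}.

For (2), take a partition with $\sum_i\EE(\F_i)=\mu$ that has as few empty sets as possible. Suppose that one of its sets is empty. Since $l\le m$, another set $A$ has at least two elements. Move some $f\in A$ to the empty set. The sum does not increase, because
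\[
\EE(A\setminus\{f\})+\EE(\{f\})\le\EE(A).
\]
The number of empty sets decreases, which contradicts our choice. Hence no $\F_i$ is empty, so each has at most $m-l+1$ elements, and (1) applies.
\end{proof}

\begin{remark}
The number $k=m-l+1$ cannot be lowered. To see this we adapt an example from \cite{AT11}, where the approximation property for sets of bounded size is considered. Let $u_0,\dots,u_m$ be an orthonormal basis of $\R^{m+1}$, and put
\[
\HH_0=\spn\{u_0,\dots,u_k\},\qquad U=\spn\{u_1,\dots,u_k\},\qquad \F=\{u_1,\dots,u_m\}.
\]
Let $\CC$ consist of the subspaces of $\HH_0$ of dimension at most $k$ other than $U$, together with the $l-1$ lines $\R u_j$, $k<j\le m$.

Every set of fewer than $k$ vectors has an optimal subspace. Indeed, the span of its orthogonal projection onto $\HH_0$ belongs to $\CC$ and is best among the subspaces of $\HH_0$, and $\CC$ has only finitely many other members.

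For $t\ne0$, the bundle formed by the $l-1$ lines and $\spn\{u_1+tu_0,u_2,\dots,u_k\}$ has error at most $t^2$. So the infimum is $0$. A bundle with error $0$ would have to include all $l-1$ lines, and its remaining member would have to contain $U$. No member of $\CC$ contains $U$, so Problem \ref{problem} has no solution.
\end{remark}

\section{Conclusions}

The existence of optimal unions of subspaces, the value of the minimum error and the description of all the solutions are contained in \eqref{key} and its equality case. The proof uses nothing about the numbers $d^2(f,V)$ except that they are finite and non-negative. It therefore applies unchanged to other costs, to affine or non-linear models, and to a different family for each position in the bundle. It does not provide a fast way to compute a solution, since the minimum defining $\mu$ runs over $l^m$ partitions. For iterative search methods we refer to \cite{ACM08,BM00,DCWY24}.

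\end{document}
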